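\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\vp}{\varphi}
\newcommand{\T}{\partial\mathbb{D}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ol}{\overline}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Inserting Point Masses All at Once]
{Inserting Point Masses All at Once:\\ A Short Proof of a Theorem of Wong}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d\mu_0$ be a measure on the unit circle whose Verblunsky coefficients are square summable and of bounded variation. Wong proved that inserting masses at $m$ points $z_j\neq 1$ changes these coefficients by $\sum_j c_j\ol{z_j}^{\,n}/n+o(1/n)$, that the new coefficients have generalized bounded variation, and that the new reversed polynomials converge away from $1,z_1,\dots,z_m$.

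We give a short proof with no induction on $m$ and no Pr\"ufer variables. By Bessel's inequality, the values of the new polynomials at each $z_j$ are square summable. Given this, the three conclusions follow by evaluating one classical identity at $z_j$, at $0$, and at a general point of the circle. The asymptotics needed for $d\mu_0$ are also proved, by a single linear substitution.
\end{abstract}
\maketitle

\section{Introduction}

Let $\D$ be the open unit disk and $d\mu=w(\theta)\frac{d\theta}{2\pi}+d\mu_s$ a probability measure on $\T$ with infinite support. We write $\langle f,g\rangle=\int\ol{f}g\,d\mu$, and $\|\cdot\|$ for the corresponding norm. The monic and normalized orthogonal polynomials are $\Phi_n$ and $\vp_n=\Phi_n/\|\Phi_n\|$. Their reversals are $\Phi_n^*(z)=z^n\ol{\Phi_n(1/\ol z)}$ and $\vp_n^*=\Phi_n^*/\|\Phi_n\|$, so that $\Phi_n^*(z)=z^n\ol{\Phi_n(z)}$ on $\T$. This section lists the textbook facts that we use. All are in Chapters 1 and 2 of \cite{simon1}.

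The Verblunsky coefficients $\alpha_n\in\D$ are defined by the Szeg\H{o} recursion
\begin{equation}\label{rec}
\Phi_{n+1}=z\Phi_n-\ol{\alpha_n}\Phi_n^*,\qquad
\Phi_{n+1}^*=\Phi_n^*-\alpha_nz\Phi_n .
\end{equation}
It implies that
\begin{gather}
\alpha_n=-\ol{\Phi_{n+1}(0)},\qquad
\|\Phi_n\|^2=\prod_{k<n}(1-|\alpha_k|^2)\leq1, \label{norm}\\
\Phi_n^*(z)\neq0\quad\text{and}\quad|\Phi_n(z)|\leq|\Phi_n^*(z)|
\qquad\text{for }z\in\ol{\D}. \label{dom}
\end{gather}

The kernel $K_n(z,u)=\sum_{k=0}^n\vp_k(z)\ol{\vp_k(u)}$ satisfies the Christoffel--Darboux formula
\begin{equation}\label{cd}
(1-z\ol u)K_n(z,u)=\vp_n^*(z)\ol{\vp_n^*(u)}-z\ol u\,\vp_n(z)\ol{\vp_n(u)} .
\end{equation}
For $u=0$ this reads
\begin{equation}\label{cd0}
K_n(z,0)=\vp_n^*(z)/\|\Phi_n\| .
\end{equation}

If $(\alpha_n)\in\ell^2$, Szeg\H{o}'s theorem says that $\log w$ is integrable and that the Szeg\H{o} function
\begin{equation}\label{Ddef}
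D(z)=\exp\left(\frac1{4\pi}\int_0^{2\pi}
\frac{e^{i\theta}+z}{e^{i\theta}-z}\log w(\theta)\,d\theta\right),
\qquad z\in\D,
\end{equation}
satisfies
\begin{equation}\label{szego}
\|\Phi_n\|\to D(0)>0,\qquad \vp_n^*(z)\to D(z)^{-1}\quad\text{for }|z|<1 .
\end{equation}
We assume nothing about convergence on the circle itself. Finally, for the last sentence of Theorem \ref{thm2} only, we need the Bernstein--Szeg\H{o} approximation:
\begin{equation}\label{bs}
|\vp_n^*(e^{i\theta})|^{-2}\,\frac{d\theta}{2\pi}\to d\mu\quad\text{weakly}.
\end{equation}

\section{Results}

We prove all three theorems of Wong's paper \cite{wong}, with the same numbering. The main one is Theorem \ref{thm3}.

Let $d\mu_0$ be a probability measure on $\T$ with infinite support. Take distinct points $z_1,\dots,z_m\in\T$ and weights $\gamma_j>0$ with $\tau=1-\sum_j\gamma_j>0$, and set
\begin{equation}\label{mum}
d\mu_m=\tau\,d\mu_0+\sum_{j=1}^m\gamma_j\delta_{z_j},\qquad
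t_j=\frac{\gamma_j}{\tau},\qquad P_n(z)=\Phi_n(z,d\mu_m).
\end{equation}
Whenever both measures are present, $\alpha_n$, $\Phi_n$, $\vp_n$, $K_n$ and $D$ belong to $d\mu_0$. The first result is an exact formula.

\begin{theorem}\label{thm1}
For all $n\geq0$,
\begin{equation}\label{formula}
\alpha_n(d\mu_m)=\alpha_n+\sum_{j=1}^m\xi_{n,j},\qquad
\xi_{n,j}=t_j\,\ol{z_j}^{\,n+1}P_{n+1}^*(z_j)\,K_n(z_j,0).
\end{equation}
For $m=1$ this gives Wong's formula
\begin{equation}\label{onepoint}
\alpha_n(d\mu_1)=\alpha_n+
\frac{(1-|\alpha_n|^2)^{1/2}\,\ol{\vp_{n+1}(z_1)}\,\vp_n^*(z_1)}
{(1-\gamma_1)\gamma_1^{-1}+K_n(z_1,z_1)} .
\end{equation}
\end{theorem}

The other two results involve a class introduced in \cite{wong}.

\begin{definition}
Let $\zeta_1,\dots,\zeta_p\in\T$. A measure has \emph{generalized bounded variation}, written $d\mu\in W_p(\zeta_1,\dots,\zeta_p)$, if there are complex numbers $\beta_{n,k}$ with
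\begin{equation}\label{gbv}
\alpha_n(d\mu)=\sum_{k=1}^p\beta_{n,k},\qquad
\sum_{n=0}^\infty|\zeta_k\beta_{n+1,k}-\beta_{n,k}|<\infty
\quad(1\leq k\leq p).
\end{equation}
\end{definition}

\begin{theorem}\label{thm2}
Assume that \eqref{gbv} holds with $(\beta_{n,k})_n\in\ell^2$ for every $k$, and let $\Omega=\ol{\D}\setminus\{\zeta_1,\dots,\zeta_p\}$. Then the Szeg\H{o} function $D$ of $d\mu$ extends to a continuous function without zeros on $\Omega$. On each compact subset of $\Omega$ the $\Phi_n^*$ are uniformly bounded, and
\begin{equation}\label{limits}
\Phi_n^*\to D(0)D^{-1},\qquad\vp_n^*\to D^{-1}
\end{equation}
uniformly. The singular part $d\mu_s$ is carried by $\{\zeta_1,\dots,\zeta_p\}$.
\end{theorem}

Values of $D$ on $\T$ always refer to this extension.

\begin{theorem}\label{thm3}
In \eqref{mum}, assume that $d\mu_0\in W_1(1)$, that $(\alpha_n)\in\ell^2$, and that $z_j\neq1$ for all $j$. Then:
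\begin{enumerate}
\item[(a)] With $c_j=\ol{z_j}\,|D(z_j)|^2D(z_j)^{-2}$, which does not depend on the weights,
\begin{equation}\label{expansion}
\alpha_n(d\mu_m)=\alpha_n+\sum_{j=1}^m\frac{c_j\ol{z_j}^{\,n}}{n}
+o\left(\frac1n\right).
\end{equation}
\item[(b)] $d\mu_m\in W_{m+1}(1,z_1,\dots,z_m)$, with all components in $\ell^2$.
\item[(c)] Uniformly on compact subsets of $\T\setminus\{1,z_1,\dots,z_m\}$, the polynomials $\vp_n^*(z,d\mu_m)$ converge to the continuous function
\[
D(z,d\mu_m)^{-1}=\tau^{-1/2}D(z)^{-1}.
\]
\end{enumerate}
\end{theorem}

Formulas for orthogonal polynomials after the insertion of masses are due to Geronimus \cite{geronimus} on the circle and Uvarov \cite{uvarov} on the line. They were found again by Nevai \cite{nevai} and Cachafeiro--Marcell\'an \cite{cm}. Our identity \eqref{key} is the usual first step toward such formulas and is not new. Section 24 of Simon's survey \cite{simoncd} gives the history and the short route from Geronimus' formula to \eqref{onepoint}, which Section \ref{sec3} follows. With several masses, one can go on to solve an $m\times m$ linear system for the values $P_n(z_j)$; see \cite{uvarov}, and \cite{dfppx} for several variables. We shall not need to solve it.

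The case $p=1$ of Theorem \ref{thm2} goes back to Nikishin \cite{nikishin} and Nevai \cite{nevai1}; see \cite[Theorem 10.12.5]{simon2}. Wong proved the general case on $\T$ using Pr\"ufer variables, an expansion of the logarithm, Abel summation, and a bound on the increments of the Pr\"ufer phase. Lukic \cite{lukic} extended the Pr\"ufer method beyond $\ell^2$, and Section 6 of his paper reworks the $\ell^2$ case. We replace these steps by one substitution. It is of the type introduced by Harris--Lutz \cite{hl} for differential equations and by Benzaid--Lutz \cite{bl} for difference equations; compare Janas--Simonov \cite{js} on discrete Wigner--von Neumann potentials. No theorem from these papers is used.

The only earlier proof of Theorem \ref{thm3} that we know is Wong's, which inserts the masses one at a time. Each step expands the quotient in \eqref{onepoint}, estimates the increments of its four factors, and applies Theorem \ref{thm2} with one more frequency to prepare for the next step.

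Our simplification is to leave the unknown values $P_n(z_j)$ in the formulas. Since $z_j$ is an atom of $d\mu_m$, these values are square summable, a classical fact (see \cite[Section 2.7]{simon1}). In particular they tend to zero, so the masses decouple, and (a) and (c) follow. Square summability also reduces (b) to the Cauchy--Schwarz inequality. No intermediate measures appear, and Theorem \ref{thm2} is used only once, for $d\mu_0$ and with $p=1$.

\section{Proof of Theorem \ref{thm1}}\label{sec3}

Let $k\leq n$. Then $\vp_k$ is orthogonal to $\Phi_{n+1}$ with respect to $d\mu_0$, and to $P_{n+1}$ with respect to $\tau^{-1}d\mu_m=d\mu_0+\sum_jt_j\delta_{z_j}$. Therefore
\[
\langle\vp_k,\Phi_{n+1}-P_{n+1}\rangle_{d\mu_0}
=\sum_{j=1}^mt_j\,\ol{\vp_k(z_j)}\,P_{n+1}(z_j).
\]
The polynomial $\Phi_{n+1}-P_{n+1}$ has degree at most $n$. Expanding it in $\vp_0,\dots,\vp_n$ gives
\begin{equation}\label{key}
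\Phi_{n+1}(z)-P_{n+1}(z)=\sum_{j=1}^mt_j\,P_{n+1}(z_j)\,K_n(z,z_j).
\end{equation}
Put $z=0$ and take complex conjugates. By \eqref{norm} and $\ol{P_{n+1}(z_j)}=\ol{z_j}^{\,n+1}P_{n+1}^*(z_j)$, the result is \eqref{formula}.

If $m=1$, then \eqref{key} at $z=z_1$ gives
\[
t_1P_{n+1}(z_1)=\frac{\Phi_{n+1}(z_1)}{t_1^{-1}+K_n(z_1,z_1)} .
\]
Insert this in $\xi_{n,1}=t_1\ol{P_{n+1}(z_1)}K_n(z_1,0)$. Then \eqref{onepoint} follows from \eqref{cd0} and $\|\Phi_{n+1}\|/\|\Phi_n\|=(1-|\alpha_n|^2)^{1/2}$. \qed

\section{Proof of Theorem \ref{thm2}}

Fix a compact set $L\subset\Omega$, at distance $\delta>0$ from $\{\zeta_1,\dots,\zeta_p\}$. For $z\in L$ define
\[
b_n=\sum_{k=1}^p\frac{\zeta_k\beta_{n,k}}{\zeta_k-z},\qquad
V_n=\Phi_n^*-zb_n\Phi_n .
\]
The recursion \eqref{rec} gives
\[
V_{n+1}-V_n=z(b_n-\alpha_n-zb_{n+1})\Phi_n+z\,\ol{\alpha_n}\,b_{n+1}\Phi_n^*,
\]
and the definition of $b_n$ gives
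\[
b_n-\alpha_n-zb_{n+1}
=z\sum_{k=1}^p\frac{\beta_{n,k}-\zeta_k\beta_{n+1,k}}{\zeta_k-z}.
\]
By \eqref{dom}, it follows that $|V_{n+1}-V_n|\leq\varepsilon_n|\Phi_n^*|$ on $L$, where
\[
\varepsilon_n=\frac1\delta\sum_{k=1}^p
\bigl(|\zeta_k\beta_{n+1,k}-\beta_{n,k}|+|\alpha_n\beta_{n+1,k}|\bigr).
\]
This sequence is summable by \eqref{gbv} and the Cauchy--Schwarz inequality.

Again by \eqref{dom}, $|V_n/\Phi_n^*-1|\leq|b_n|\to0$ uniformly on $L$. So there is an $N$ such that, on $L$ and for $n\geq N$,
\[
|V_n|\geq\tfrac12|\Phi_n^*|>0\qquad\text{and hence}\qquad
|V_{n+1}/V_n-1|\leq2\varepsilon_n .
\]
Thus the product $V_N\prod_{n\geq N}(V_{n+1}/V_n)$ converges uniformly on $L$ to a continuous function without zeros. Since $V_n/\Phi_n^*\to1$ uniformly, $\Phi_n^*$ converges uniformly to the same function. In particular, the $\Phi_n^*$ are uniformly bounded on $L$.

As $L$ was arbitrary, $\lim\Phi_n^*$ is continuous and nonzero on $\Omega$. By \eqref{szego} it equals $D(0)/D$ in $\D$. This gives the extension of $D$ and, since $\|\Phi_n\|\to D(0)$, both limits in \eqref{limits}.

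Finally, let $f$ be continuous on $\T$ and vanish near every $\zeta_k$. Then \eqref{bs} and \eqref{limits} give $\int f\,d\mu=\int f|D|^2\frac{d\theta}{2\pi}$. So $d\mu$ is absolutely continuous off $\{\zeta_1,\dots,\zeta_p\}$. \qed

\section{Proof of Theorem \ref{thm3}}

Theorem \ref{thm2} applies to $d\mu_0$ with $p=1$ and $\zeta_1=1$. It has three consequences for the kernel:
\begin{gather}
\frac{K_n(z_j,z_j)}{n}\to\frac1{|D(z_j)|^2},\qquad
K_n(z_j,0)\to\frac1{D(0)D(z_j)}, \label{diag}\\
K_n(z,z_j)=O(1)\quad\text{uniformly on compact subsets of }
\T\setminus\{1,z_j\}. \label{off}
\end{gather}
The first is obtained by averaging $|\vp_k(z_j)|^2=|\vp_k^*(z_j)|^2$ over $k\leq n$. The second follows from \eqref{cd0}, and the third from \eqref{cd}.

Now let $M=\mu_m(\{z_j\})>0$. Bessel's inequality in $L^2(d\mu_m)$, applied to the indicator function of $\{z_j\}$, says that
$\sum_nM^2|\vp_n(z_j,d\mu_m)|^2\leq M$. Since $\|P_n\|_{d\mu_m}\leq1$, we conclude that
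\begin{equation}\label{bessel}
\sum_{n=0}^\infty|P_n(z_j)|^2<\infty\qquad(1\leq j\leq m).
\end{equation}

\subsection{The Expansion}\label{suba}
Put $z=z_j$ in \eqref{key}. By \eqref{bessel} and \eqref{off}, the term $P_{n+1}(z_j)$ on the left and the terms from the other masses on the right tend to zero. What remains is
\[
t_jP_{n+1}(z_j)K_n(z_j,z_j)=\Phi_{n+1}(z_j)+o(1).
\]
Conjugating and multiplying by $z_j^{n+1}$, we get
\[
t_jP_{n+1}^*(z_j)K_n(z_j,z_j)=\Phi_{n+1}^*(z_j)+o(1)\to D(0)/D(z_j).
\]
Hence, by \eqref{diag},
\[
nz_j^n\xi_{n,j}=\ol{z_j}\cdot nt_jP_{n+1}^*(z_j)\cdot K_n(z_j,0)
\to\ol{z_j}\cdot\frac{D(0)|D(z_j)|^2}{D(z_j)}\cdot\frac1{D(0)D(z_j)}=c_j .
\]
In view of \eqref{formula}, this is (a).

\subsection{Generalized Bounded Variation}\label{subb}
Fix $j$ and write $x_n=P_{n+1}^*(z_j)$ and $y_n=K_n(z_j,0)$, so that $\xi_{n,j}=t_j\ol{z_j}^{\,n+1}x_ny_n$. The sequence $(x_n)$ is in $\ell^2$ by \eqref{bessel}, and $(y_n)$ is bounded by \eqref{diag}. Thus $(\xi_{n,j})_n\in\ell^2$ for every $j$, and so $(\alpha_n(d\mu_m))\in\ell^2$ by \eqref{formula}.

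The recursion \eqref{rec} for $d\mu_m$ gives
\[
|x_{n+1}-x_n|=|\alpha_{n+1}(d\mu_m)|\,|x_n|,
\]
while \eqref{norm} and \eqref{cd0} give
\[
|y_{n+1}-y_n|=|\vp_{n+1}(z_j)\vp_{n+1}(0)|=|\alpha_n|\,|y_{n+1}|.
\]
Therefore
\begin{align*}
|z_j\xi_{n+1,j}-\xi_{n,j}|&=t_j|x_{n+1}y_{n+1}-x_ny_n|\\
&\leq t_j\bigl(|\alpha_{n+1}(d\mu_m)|+|\alpha_n|\bigr)\,|x_n|\,|y_{n+1}| .
\end{align*}
The right side is a product of two $\ell^2$ sequences and a bounded one, so it is summable. Since $(\alpha_n)$ has bounded variation, \eqref{formula} is the decomposition required in (b).

\subsection{The Reversed Polynomials}
Let $L\subset\T\setminus\{1,z_1,\dots,z_m\}$ be compact. By \eqref{key}, \eqref{off} and \eqref{bessel},
\[
|P_n^*-\Phi_n^*|=|P_n-\Phi_n|\to0\quad\text{uniformly on }L.
\]
So $P_n^*\to D(0)/D$ uniformly on $L$. The absolutely continuous part of $d\mu_m$ is $\tau$ times that of $d\mu_0$, so $D(z,d\mu_m)=\tau^{1/2}D(z)$ by \eqref{Ddef}. Since $(\alpha_n(d\mu_m))\in\ell^2$, \eqref{szego} gives $\|P_n\|_{d\mu_m}\to\tau^{1/2}D(0)$. Dividing $P_n^*$ by this norm yields (c). \qed

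\begin{remark}
The same proof covers the extension noted at the end of \cite{wong}. If $d\mu_0$ is any measure as in Theorem \ref{thm2} and no $z_j$ equals any $\zeta_k$, replace the point $1$ by $\zeta_1,\dots,\zeta_p$ throughout.

In fact, Sections \ref{suba} and \ref{subb} use only $(\alpha_n)\in\ell^2$ and the behavior of the polynomials at the $m$ inserted points. If each sequence $(\vp_n(z_j))_n$ is bounded, then $\sum_n|z_j\xi_{n+1,j}-\xi_{n,j}|<\infty$ for all $j$. If each $\vp_n^*(z_j)$ has a limit $\lambda_j\neq0$, then \eqref{expansion} holds with $c_j=\ol{z_j}\lambda_j^2/|\lambda_j|^2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bl} Z. Benzaid and D. A. Lutz, \emph{Asymptotic representation of solutions of perturbed systems of linear difference equations}, Stud. Appl. Math. \textbf{77} (1987), 195--221.

\bibitem{cm} A. Cachafeiro and F. Marcell\'an, \emph{Modifications of Toeplitz matrices: jump functions}, Rocky Mountain J. Math. \textbf{23} (1993), 521--531.

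\bibitem{dfppx} A. M. Delgado, L. Fern\'andez, T. E. P\'erez, M. A. Pi\~nar and Y. Xu, \emph{Orthogonal polynomials in several variables for measures with mass points}, arXiv:0911.2818.

\bibitem{geronimus} Ya. L. Geronimus, \emph{Orthogonal Polynomials: Estimates, Asymptotic Formulas, and Series of Polynomials Orthogonal on the Unit Circle and on an Interval}, Consultants Bureau, New York, 1961.

\bibitem{hl} W. A. Harris, Jr. and D. A. Lutz, \emph{Asymptotic integration of adiabatic oscillators}, J. Math. Anal. Appl. \textbf{51} (1975), 76--93.

\bibitem{js} J. Janas and S. Simonov, \emph{A Weyl--Titchmarsh type formula for a discrete Schr\"odinger operator with Wigner--von Neumann potential}, Studia Math. \textbf{201} (2010), 167--189.

\bibitem{lukic} M. Lukic, \emph{Orthogonal polynomials with recursion coefficients of generalized bounded variation}, Comm. Math. Phys. \textbf{306} (2011), 485--509; arXiv:1008.3844.

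\bibitem{nevai} P. Nevai, \emph{Orthogonal polynomials}, Mem. Amer. Math. Soc. \textbf{18} (1979), no. 213.

\bibitem{nevai1} P. Nevai, \emph{Orthogonal polynomials, measures and recurrences on the unit circle}, Trans. Amer. Math. Soc. \textbf{300} (1987), 175--189.

\bibitem{nikishin} E. M. Nikishin, \emph{An estimate for orthogonal polynomials}, Acta Sci. Math. (Szeged) \textbf{48} (1985), 395--399.

\bibitem{simon1} B. Simon, \emph{Orthogonal Polynomials on the Unit Circle, Part 1: Classical Theory}, Amer. Math. Soc., Providence, RI, 2005.

\bibitem{simon2} B. Simon, \emph{Orthogonal Polynomials on the Unit Circle, Part 2: Spectral Theory}, Amer. Math. Soc., Providence, RI, 2005.

\bibitem{simoncd} B. Simon, \emph{The Christoffel--Darboux kernel}, Proc. Sympos. Pure Math. \textbf{79} (2008), 295--335; arXiv:0806.1528.

\bibitem{uvarov} V. B. Uvarov, \emph{The connection between systems of polynomials orthogonal with respect to different distribution functions}, USSR Comput. Math. Math. Phys. \textbf{9} (1969), no. 6, 25--36.

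\bibitem{wong} M.-W. L. Wong, \emph{Generalized bounded variation and inserting point masses}, Constr. Approx. \textbf{30} (2009), 1--15; arXiv:0707.1368.

\end{thebibliography}

\end{document}
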